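\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Universal BPB range spaces]{Universal Bishop-Phelps-Bollob\'as range spaces of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B20; Secondary 46B04, 52A21}
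\keywords{Norm-attaining operators, Bishop-Phelps-Bollob\'as property, Lindenstrauss property B, normed plane.}

\begin{abstract}
We characterize the two-dimensional real spaces $Y$ such that $(X,Y)$ has the Bishop-Phelps-Bollob\'as property for every Banach space $X$. The condition involves only the unit ball of $Y$. The Euclidean plane fails it, and so does a plane with Lindenstrauss property B. In any dimension, a single curved piece of the sphere prevents $Y$ from being a universal range space in this sense. Hence $\R$ is the only nonzero real space which is one in every equivalent norm, and a semialgebraic norm on $\R^n$ gives one exactly when it is polyhedral. On the other hand, most norms on $\R^n$, in the sense of Baire category, do give universal range spaces, so there are smooth and strictly convex examples.
\end{abstract}

\maketitle

\section{Introduction}

Lindenstrauss \cite{Lin} asked, in effect, which spaces can replace the scalars in the Bishop-Phelps theorem. The same question for the quantitative theorem of Bollob\'as \cite{Bol} was taken up by Aron, Choi, Kim, Lee and Mart\'{\i}n \cite{ACKLM}, who found that the two answers differ. Our purpose is to answer the second question completely for real normed planes, and for large classes of norms in higher dimensions.

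We first fix the terminology. All Banach spaces are real and nonzero. We write $B_X$ and $S_X$ for the unit ball and sphere of $X$, $I$ for the identity, and $f\otimes y$ for the operator $x\mapsto f(x)y$. A \emph{contraction} is an operator of norm at most one. A \emph{facet} of a finite-dimensional ball is a face of codimension one.

\begin{definition}[\cite{AAGM,ACKLM}]
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if to each $\delta>0$ there corresponds $\eta>0$ as follows. Whenever $T:X\to Y$ is a contraction, $x_0\in B_X$ and $\|Tx_0\|>1-\eta$, there are a contraction $S$ and $x\in B_X$ with
$$
\|Sx\|=1,\qquad \|S-T\|\leq\delta,\qquad \|x-x_0\|\leq\delta .
$$
If this holds for every $X$, then $Y$ is a \emph{universal BPB range space}.
\end{definition}

Requiring $\|T\|=\|x_0\|=1$, as is usual, gives the same property. A universal BPB range space has \emph{Lindenstrauss property B}: the norm-attaining operators into it are dense, whatever the domain. The standard examples are the spaces with property $\beta$, among them all finite-dimensional polyhedral spaces \cite[Theorem~2.2]{AAGM}.

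Three results of \cite{ACKLM} are our starting point. First, for a universal BPB range space, $\eta$ can be chosen independently of $X$ \cite[Corollary~2.2]{ACKLM}. Second, the only domain $X$ which has the BPBp for all ranges in all its equivalent norms is the scalar field \cite[Theorem~3.1]{ACKLM}. Third, some space with property B is not a universal BPB range space \cite[Theorem~4.2]{ACKLM}. That space is an infinite $c_0$-sum, tested against the domain $\ell_1^2$. No single finite-dimensional domain can serve in this way for a finite-dimensional range, since all finite-dimensional pairs have the BPBp \cite[Proposition~2.4]{AAGM}.

The closest later results that we know concern stronger properties. Dantas, Kadets, Kim, Lee and Mart\'{\i}n \cite[Theorem~4.4]{DKKLM} ruled out uniformly convex and uniformly smooth ranges of dimension greater than one when the point $x_0$ may not move. Del R\'{\i}o \cite{Rio} showed that a universal range for approximation by range strongly exposing operators must be finite-dimensional and uniformly convex, and noted that the scalar field was the only known example. We have found in the literature neither a finite-dimensional space which is not a universal BPB range space, nor a strictly convex space of dimension greater than one which is.

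Our characterization compares the size of the ball near a point with the size of the nearly flat pieces to which that point can be carried.

\begin{notation}
For $y\in S_Y$ and $h>0$, let
$$
m_y(h)=\sup\{\|u\|\,:\ \|y+u\|\leq 1+h,\ \|y-u\|\leq 1+h\}.
$$
By convexity,
\begin{equation}\label{eq:m}
h\leq m_y(h)\leq m_y(\lambda h)\leq\lambda\, m_y(h)\qquad(\lambda\geq1).
\end{equation}
If $\dim Y<\infty$ and $y$ is an extreme point, then $m_y(h)\to0$ as $h\to0$.
\end{notation}

\begin{definition}\label{def:flat}
Let $2\leq\dim Y<\infty$ and $\eps\in(0,1)$. A point $y\in S_Y$ is \emph{$\eps$-flattenable} if there are $h\in(0,1)$, $y^*\in S_{Y^*}$ and a contraction $A$ on $Y$ such that $\|A-I\|\leq\eps$, $y^*(Ay)\geq1-h$, and
$$
\|Ay+u\|\leq1+h\qquad\bigl(u\in\ker y^*,\ \|u\|\leq m_y(h)/\eps\bigr).
$$
It is \emph{flattenable} if it is $\eps$-flattenable for every $\eps$.
\end{definition}

Note that the last inequality forces $h\leq m_y(h)\leq2\eps$.

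\begin{main}
A two-dimensional space $Y$ is a universal BPB range space if and only if every point of $S_Y$ either lies on a nontrivial segment of $S_Y$ or is flattenable.
\end{main}

From it we obtain a two-dimensional space with property B which is not a universal BPB range space (Corollary~\ref{cor:B}). This brings \cite[Theorem~4.2]{ACKLM} down to the least possible dimension.

We also prove that a universal BPB range space, of any dimension, has no curved piece in its sphere (Theorem~\ref{th:curved}). This excludes the Euclidean plane, gives the counterpart of \cite[Theorem~3.1]{ACKLM} for range spaces, and settles the problem for all semialgebraic norms on $\R^n$. These facts might suggest that facets are indispensable. They are not: a generic norm on $\R^n$ gives a universal BPB range space (Theorem~\ref{th:generic}).

For arbitrary norms in dimension three or more we obtain a necessary condition and a sufficient one, but not a characterization. Complex spaces are not treated.

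Section~\ref{sec:tools} contains the two lemmas on which everything rests. Curved norms are treated in Section~\ref{sec:curved}. Section~\ref{sec:finite} proves the sufficiency in the Main Theorem, in every finite dimension, and Section~\ref{sec:plane} proves the necessity.

\section{The tools: test spaces and a second order estimate}\label{sec:tools}

If a contraction attains the value one at a proper convex combination of points of the ball, it sends all those points into one face. This observation goes back to \cite{Lin}, and it drives Lemma~3.2 and Example~4.1 of \cite{ACKLM}. We build domains in which auxiliary coordinates force a prescribed group of sets to occur in the combination.

In the next lemma, $Q_0,\dots,Q_k$ are compact convex subsets of a finite-dimensional space $E$. We assume that $0$ is not in the convex hull of any $k$ of them, and that every choice of points $q_l\in Q_l$ satisfies $\sum_lc_lq_l=0$ for some convex weights $c_l$. Weights arising in this way are called \emph{balancing}.

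\begin{lemma}\label{lem:test}
Let $Y$ be a universal BPB range space, let $Q_0,\dots,Q_k$ be as above, and let $\gamma,\delta\in(0,1/2)$. There is $\eta>0$ with the following property. Let $Y_0\subset Y$ be finite-dimensional, let $J$ be finite, and let $U_{j,l}\subset B_{Y_0}$ $(j\in J,\ 0\leq l\leq k)$ be nonempty compact convex sets. Suppose that $y_0\in\sum_lc_lU_{j,l}$ for some $j$ and some balancing weights, and that some $\theta\in S_{Y^*}$ satisfies $\theta(y_0)>1-\eta$ and $\theta\geq\gamma-1$ on all the $U_{j,l}$. Then there are operators $A:Y_0\to Y$ and $R:E\to Y$, a functional $y^*\in S_{Y^*}$ and an index $i\in J$ such that:
\begin{enumerate}
\item[(a)] $\|A-I\|\leq\delta$, $\|R\|\leq\delta$ and $y^*(y_0)\geq1-\delta$;
\item[(b)] each set $AU_{i,l}+RQ_l$ lies in $B_Y$ and meets $\{y^*=1\}$;
\item[(c)] for some balancing weights, all the sets $A\bigl(\sum_lc_lU_{j,l}\bigr)$, $j\in J$, lie in $B_Y$, and the one with $j=i$ meets $\{y^*=1\}$.
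\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Q_l\subset B_E$. Let $\rho>0$ be the least distance from $0$ to the convex hull of $k$ of the sets $Q_l$. In $Z=Y_0\oplus_\infty\ell_1(J,E)$, let $F_{j,l}$ be the product of $U_{j,l}$ and the copy of $Q_l$ in the $j$-th summand, and let $F=\bigcup F_{j,l}$. Let $X$ be $Z$ with unit ball $\conv(F\cup-F\cup\frac12B_Z)$. Then $\|\cdot\|_Z\leq\|\cdot\|_X\leq2\|\cdot\|_Z$, the map $T(v,w)=v$ is a contraction, and $x_0=(y_0,0)\in B_X$.

Take a small $\delta'>0$, and let $\eta\leq\delta'$ correspond to $\delta'$ for all domains at once \cite[Corollary~2.2]{ACKLM}. We get $S$ and $x$ within $\delta'$ of $T$ and $x_0$, and $y^*\in S_{Y^*}$ with $y^*(Sx)=1$. Write $S(v,w)=Av+\sum_jR_jw_j$. Then $\|A-I\|$, $\|R_j\|$ and $1-y^*(y_0)$ are at most $2\delta'$, and $AU_{j,l}+R_jQ_l\subset B_Y$ for all $j,l$.

Write $x$ as a convex combination $\sum\lambda_{j,l}x_{j,l}+\lambda x'$, with $x_{j,l}\in F_{j,l}$ and $x'\in\conv(-F\cup\frac12B_Z)$. Since $\theta(Tx')\leq1-\gamma$ and $\theta(Tx)\geq1-2\delta'$, we have $\lambda\leq2\delta'/\gamma$. If for every $j$ some $\lambda_{j,l}$ vanished, the second component of $x$ would have norm at least $\rho(1-\lambda)-\lambda$. For small $\delta'$ this exceeds $\delta'$, which is impossible. So for some $i$ all the $\lambda_{i,l}$ are positive, and (a) and (b) hold with $R=R_i$.

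Finally, choose $q_l\in Q_l$ maximizing $y^*R$, and weights with $\sum c_lq_l=0$. Averaging the sets $AU_{j,l}+R_jq_l$ with these weights gives (c).
\end{proof}

Norm attainment into a Euclidean plane is governed by quadratic bounds for $\|f+sg\|$, as shown by Kadets, L\'opez, Mart\'{\i}n and Werner \cite[Section~4]{KLMW}. Our second tool produces such bounds, up to an arbitrarily small error. Its proof alternates the penalization familiar from the Br{\o}ndsted-Rockafellar and Ekeland principles with the heat flow. The point is then selected by a touching paraboloid, as in the maximum principle.

\begin{lemma}\label{lem:heat}
For $k\in\N$ and $\delta\in(0,1)$ there is $C>0$ with the following property. Let $X$ be a Banach space, $x_0\in B_X$, $h>0$, and let $f,g_1,\dots,g_k\in X^*$ satisfy
$$
\Bigl(f+\sum t_ig_i\Bigr)(x-x_0)\leq h\qquad\bigl(x\in B_X,\ t\in[-1,1]^k\bigr).
$$
Then for every $\tau>0$ there are $x_1\in B_X$, $t\in[-1,1]^k$ and $f',g_i'\in X^*$ such that $\|x_1-x_0\|\leq\delta$, $\|f'-f-\sum t_ig_i\|\leq Ch$, $\|g_i'-g_i\|\leq Ch$, and
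$$
(f'+sg_i')(x-x_1)\leq Chs^2+\tau\qquad\bigl(x\in B_X,\ |s|\leq\tfrac18,\ 1\leq i\leq k\bigr).
$$
\end{lemma}

\begin{proof}
Implied constants depend only on $k$ and $\delta$. Fix an integer $N\geq2$, and put $\zeta=h/N$ and $\lambda=14(k+1)\zeta/\delta$. The function $u(\psi)=\|\psi\|-\psi(x_0)$ is convex, Lipschitz and nonnegative on $X^*$. By the minimax theorem,
$$
V(\psi):=\sup_{x\in B_X}\bigl(\psi(x-x_0)-\lambda\|x-x_0\|\bigr)=\min_{\|e\|\leq\lambda}u(\psi-e).
$$
Let $Z$ be a standard Gaussian vector in $\R^k$, and let $P_\sigma G(t)=\E\, G(t+\sqrt\sigma Z)$. For bounded $G$, the derivatives of $P_\sigma G$ of order $r\leq3$ are $O(\sigma^{-r/2}\sup\|G\|)$.

\emph{Step 1: a backward recursion.} Put $\varphi_N(t)=f+\sum(\sin t_i)g_i$. For $j=N-1,\dots,0$, put
$$
\psi_j=P_{1/N}\varphi_{j+1},\qquad\varphi_j=\psi_j-e_j,
$$
where $\|e_j(t)\|\leq\lambda$ and $u(\varphi_j(t))\leq V(\psi_j(t))+\zeta$ for all $t\in\R^k$. As $\psi_j$ is continuous, $e_j$ can be taken Borel and countably valued. Let $U_j=u\circ\varphi_j$. Jensen's inequality gives $U_j\leq P_{1/N}U_{j+1}+\zeta$, so $0\leq U_j\leq2h$.

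\emph{Step 2: choice of the point.} Choose $(j,a)$ at which $U_j(a)-12h(|a|^2+j/N)$ is within $\zeta$ of its supremum. Comparison with $(0,0)$ shows that $|a|^2+j/N\leq1/4$. For $j<l\leq N$ and $\sigma=(l-j)/N$, comparison with $(l,a+\sqrt\sigma Z)$ gives
\begin{equation}\label{eq:touch}
P_\sigma U_l(a)\leq U_j(a)+13(k+1)h\sigma .
\end{equation}
By the definition of $V$, there is $x_1\in B_X$ with
$$
\psi_j(a)(x_1-x_0)-\lambda\|x_1-x_0\|\geq U_j(a)-2\zeta .
$$
The first term is at most $P_{1/N}U_{j+1}(a)$. So \eqref{eq:touch} yields $\lambda\|x_1-x_0\|\leq14(k+1)\zeta$, that is, $\|x_1-x_0\|\leq\delta$. Put $f'=\varphi_j(a)$. Then $f'(x_1-x_0)\geq U_j(a)-2\zeta$.

Let $u_1(\psi)=\|\psi\|-\psi(x_1)=u(\psi)-\psi(x_1-x_0)$, and consider the random functional $F=\varphi_l(a+\sqrt\sigma Z)$. The recursion gives $\|\E F-f'\|\leq(l-j)\lambda$. Together with \eqref{eq:touch}, this shows that
\begin{equation}\label{eq:mean}
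\E F=f'+O(h\sigma),\qquad \E\, u_1(F)=O(h\sigma).
\end{equation}

\emph{Step 3: linearization.} Unwinding the recursion,
$$
\varphi_l(t)=f+e^{-(1-l/N)/2}\sum_i(\sin t_i)g_i-G_l(t),\qquad G_l=\sum_{l\leq q<N}P_{(q-l)/N}e_q .
$$
The same formula with index $j$ shows that $f'$ has the required form. Define
$$
\alpha_i=e^{-(1-j/N)/2}\cos a_i\in[\tfrac12,1],\qquad b_i=\sum_{j<q<N}\partial_iP_{(q-j)/N}e_q(a),
$$
and $g_i'=g_i-b_i/\alpha_i$. The bound on first derivatives gives $b_i=O(\lambda N)=O(h)$.

The variable $W=\sign Z_i-\sqrt{2/\pi}\,Z_i$ is orthogonal to all polynomials in $Z$ of degree at most two. By Taylor's formula,
$$
\E\bigl[W\,(P_\rho e_q)(a+\sqrt\sigma Z)\bigr]=O\bigl(\lambda\min\{1,(\sigma/\rho)^{3/2}\}\bigr).
$$
Summing over $\rho=0,\frac1N,\frac2N,\dots$, we get $\E[W\,G_l(a+\sqrt\sigma Z)]=O(h\sigma)$. Also $\E[Z_iG_l(a+\sqrt\sigma Z)]=\sqrt\sigma\,\partial_iP_\sigma G_l(a)$. Here $\partial_iP_\sigma G_l(a)$ differs from $b_i$ by the terms with $j<q<l$, whose sum is $O(h\sqrt\sigma)$. Hence
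$$
\E[(\sign Z_i)F]=s_ig_i-\sqrt{2\sigma/\pi}\,b_i+O(h\sigma),\qquad s_i=\alpha_ie^{\sigma/2}\,\E\sin(\sqrt\sigma|Z_i|).
$$
From $r-r^3/6\leq\sin r\leq r$ $(r\geq0)$ we get $s_i=\alpha_i\sqrt{2\sigma/\pi}+O(\sigma^{3/2})$ and $s_i\geq\sqrt\sigma/4$. Therefore
$$
f'\pm s_ig_i'=\E[(1\pm\sign Z_i)F]+O(h\sigma).
$$
The weights $1\pm\sign Z_i$ are probability densities bounded by $2$. By Jensen's inequality, \eqref{eq:mean} and convexity, $u_1(f'+sg_i')=O(h\sigma)$ for $|s|\leq\sqrt\sigma/4$. Given $|s|\leq1/8$, choose $l>j$ with $16s^2\leq\sigma\leq16s^2+1/N$. Then $u_1(f'+sg_i')=O(hs^2+h/N)$, and it remains to take $N$ large.
\end{proof}

\section{Results on curved norms}\label{sec:curved}

In this section $Y$ may have any dimension. We say that its norm is \emph{curved} at $y\in S_Y$ in the direction $e\in Y$ if there is $\kappa>0$ such that
$$
\|z+su\|\geq z^*(z+su)+\kappa s^2
$$
whenever $z\in S_Y$, $z^*\in S_{Y^*}$, $z^*(z)=1$, and $\|z-y\|$, $\|u-e\|$, $|s|$ are at most $\kappa$. In that case $e$ is not a multiple of $y$. The property passes to the points of $S_Y$ near $y$. It also passes to the directions $ay+be$ with $b\neq0$, because
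$$
z+su=(1+as)\Bigl(z+\frac{bs}{1+as}\cdot\frac{u-az}{b}\Bigr).
$$

\begin{theorem}\label{th:curved}
If the norm of $Y$ is curved at some point in some direction, then $Y$ is not a universal BPB range space.
\end{theorem}

We give the consequences before the proof.

\begin{corollary}
\begin{enumerate}
\item[(a)] If the norm of a universal BPB range space is of class $C^2$ on an open set, its second derivative vanishes there. In particular, $\ell_p^n$ is not a universal BPB range space for $1<p<\infty$ and $n\geq2$.
\item[(b)] If $\dim Y\geq2$, the equivalent norms for which $Y$ is not a universal BPB range space are dense. Thus only $\R$ is a universal BPB range space in every equivalent norm.
\item[(c)] Suppose that a norm on $\R^n$ is of class $C^2$ on a dense open set with finitely many components, as every semialgebraic norm is. Then it gives a universal BPB range space if and only if it is polyhedral.
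\end{enumerate}
\end{corollary}

\begin{proof}
(a) Where the second derivative is nonzero, the norm is curved by Taylor's formula.

(b) Add $\eps(f^2+g^2)^{1/2}$ to a given norm, where $f,g\in Y^*$ are independent. The new norm is curved at any unit vector $y$ with $f(y)\neq0=g(y)$, in any direction $e$ with $f(e)=0\neq g(e)$.

(c) If the space is a universal BPB range space, then by (a) its norm is linear on each component. So it is a maximum of finitely many functionals. The converse is contained in \cite[Theorem~2.2]{AAGM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:curved}]
Give $Y_0=\operatorname{span}\{y,e\}$ a Euclidean structure. Take an interior point $o$ of $B_{Y_0}$ very close to $y$, and the largest disc in $B_{Y_0}$ centered at $o$. Replacing $y$ by a point of contact, we get a circle
$$
v(t)=o+(\cos t)p+(\sin t)q\in B_{Y_0},\qquad v(0)=y.
$$
A functional $\theta$ norming $y$ is positive on this small circle and vanishes at $q=v'(0)$. So the norm is curved at $y$ in the direction $q$, say with constant $\kappa$.

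Suppose that $Y$ is a universal BPB range space. Choose small numbers $c$, $\delta$, $\ell$, in this order, with $2\pi/(c\ell)\in\N$. Let $J$ consist of the multiples of $c\ell$ modulo $2\pi$. We apply Lemma~\ref{lem:test} with $E=\R$, $Q_0=\{c\}$, $Q_1=\{c-1\}$, and
$$
U_{t,0}=\{v(t)\},\qquad U_{t,1}=[v(t-\ell),v(t+\ell)]\qquad(t\in J).
$$
The balancing weights are $1-c$ and $c$, and $y_0=(1-c)y+cv(\ell)$ is as close to $y$ as we wish. We obtain $A$, $R$, $y^*$ and an index $t$.

Write $y^*Av(s)=\mathrm{const}+r\cos(s-t_*)$. Since $1/2\leq\|y^*A\|\leq2$, the number $r$ lies between two positive constants depending only on the circle. The argument $\alpha$ of $1-c+ce^{i\ell}$ satisfies $0<\alpha\leq2c\ell$. By (c), $t$ maximizes $\max_\pm\cos(t-t_*\pm\alpha)$ over $J$. Hence $|t-t_*|\leq3c\ell$ modulo $2\pi$, and $u=Av'(t)$ satisfies
$$
|y^*(u)|\leq3rc\ell .
$$
As $\delta,\ell\to0$, we have $y^*Av(0)\to1$ and $y^*Av(t_*)\leq1+\delta$. So $t_*\to0$ and $t\to0$.

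By (b), a translate of $AU_{t,1}$ lies in $B_Y$ and has an endpoint $z$ with $y^*(z)=1$. Its other endpoint is $z+su$, with $|s|=2\sin\ell$. For small $\delta$ and $\ell$, the numbers $\|z-y\|$, $\|u-q\|$ and $|s|$ are at most $\kappa$. Then $1\geq1+sy^*(u)+\kappa s^2$, so $2\kappa\sin\ell\leq3rc\ell$. This is false if $c$ was chosen small enough.
\end{proof}

\section{Results on finite-dimensional range spaces}\label{sec:finite}

We have two aims here: to prove a sufficient condition, and to show that most norms satisfy it. Throughout, $\dim Y=n\geq2$.

\begin{theorem}\label{th:suff}
If every point of $S_Y$ lies in a facet or is flattenable, then $Y$ is a universal BPB range space.
\end{theorem}

We treat the two kinds of points separately. For facets we adapt the rank-one perturbation used for property $\beta$ in \cite{Lin,AAGM}.

\begin{lemma}\label{lem:facet}
Let $y$ lie in a facet and let $\delta\in(0,1/2)$. There is $\eta>0$ such that, for every $X$, every contraction $T:X\to Y$ and every $x_0\in B_X$ with $\|Tx_0-y\|\leq\eta$, there are a contraction $S$ and $x_1\in B_X$ with $\|Sx_1\|=1$, $\|S-T\|\leq3\delta$ and $\|x_1-x_0\|\leq\delta$.
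\end{lemma}

\begin{proof}
Let the facet be $\Psi=B_Y\cap\{y^*=1\}$, and let $z$ be in its relative interior. The norm agrees with $y^*$ near $\delta z$. Take a small $\zeta>0$, and put $f=y^*T$. If $\eta$ is small, Bollob\'as' theorem gives $f'\in S_{X^*}$ and $x_1\in S_X$, within $\delta\zeta$ of $f$ and $x_0$, with $f'(x_1)=1$. Let
$$
S=(1-\delta)T+\bigl(f'-(1-\delta)f\bigr)\otimes z .
$$
Then $y^*S=f'$ and $\|S-T\|\leq3\delta$. Let $x\in B_X$ with $f(x)\geq0$. If $f(x)\leq1-\zeta$, the triangle inequality gives $\|Sx\|\leq1$. Otherwise, by compactness, $Tx$ is close to some $p\in\Psi$, so $Sx-(1-\delta)p$ is close to $\delta z$. Hence $\|Sx\|\leq y^*(Sx)\leq1$.
\end{proof}

\begin{proposition}\label{prop:flat}
For $\delta\in(0,1/2)$ there is $\eps=\eps(n,\delta)>0$ with the following property. Let $y$ be $\eps$-flattenable, with $h$ as in Definition~\ref{def:flat}. Let $T:X\to Y$ be a contraction, $x_0\in B_X$ and $\|Tx_0-y\|\leq h$. Then for every $\tau>0$ there are a contraction $S$ and $x_1\in B_X$ with $\|Sx_1\|\geq1-4\tau$, $\|S-T\|\leq3\delta$ and $\|x_1-x_0\|\leq\delta$.
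\end{proposition}

\begin{proof}
Let $A$ and $y^*$ be as in Definition~\ref{def:flat}, and put $z=Ay$ and $m=m_y(h)$. We may assume that $\tau\leq h$. Implied constants depend only on $n$ and $\delta$, and $\eps$ is small in terms of them. Recall that $h\leq m\leq2\eps$.

\emph{Step 1: a functional controlling the distance to $y$.} Let $\theta$ be the centroid of $\Theta=\{\psi\in B_{Y^*}:\psi(y)\geq1-h\}$. A nonnegative affine function on a convex body is at most $n+1$ times its value at the centroid. So
$$
|\psi(v-y)|\leq h+(n+1)(1-\theta(v))\qquad(v\in B_Y,\ \psi\in\Theta).
$$
Next, if $|\psi(u)|\leq h/2$ for all $\psi\in\Theta$, then $\|y\pm u\|\leq1+h$. Indeed, let $\psi_0$ norm $y$, and let $\psi\in B_{Y^*}$ have $d=1-\psi(y)>h$. Then $\psi_0+\frac hd(\psi-\psi_0)\in\Theta$, whence $|\psi(u)|\leq d$. We conclude that
\begin{equation}\label{eq:cone}
\|v-y\|\leq2m\Bigl(1+(n+1)\frac{1-\theta(v)}h\Bigr)\qquad(v\in B_Y).
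\end{equation}

\emph{Step 2: a touching paraboloid.} Identify $H=\ker y^*$ with $\R^{n-1}$ so that the Euclidean norm satisfies $\|w\|\leq|w|\leq\sqrt n\|w\|$. For $w\in H$ with $|w|\leq1/\eps$, we have $1-h\leq\|z+mw\|\leq1+h$. Let $w_0$ maximize $\|z+mw\|-\eps h|w|^2$ on this ball. Then $|w_0|^2\leq2/\eps$, and $z_1=z+mw_0$ satisfies
$$
\|z_1+mw\|\leq\|z_1\|+2\eps h\langle w_0,w\rangle+\eps h|w|^2\qquad(|w|\leq1/(2\eps)).
$$
If $z^*\in S_{Y^*}$ norms $z_1$, it follows that $z^*(mw)=2\eps h\langle w_0,w\rangle$ on $H$. Thus $|z^*(mw)|\leq3\sqrt\eps\,h|w|$ and, by homogeneity,
\begin{equation}\label{eq:par}
\|az_1+mw\|\leq z^*(az_1+mw)+2\eps h|w|^2\qquad\bigl(a\geq\tfrac12,\ |w|\leq1/(4\eps)\bigr).
\end{equation}

\emph{Step 3: the operator.} Write $AT=f_0\otimes z+mg$, with $g:X\to H$. Put $D(x)=1-\theta(Tx)$ and $f=(1-\delta)f_0+\delta\,\theta T$. We have $\|f_0\|\leq1+O(h)$ and $A(Tx-y)=(f_0(x)-1)z+mg(x)$. So, for $x\in B_X$, \eqref{eq:cone} gives
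\begin{equation}\label{eq:g}
h|g(x)|=O(h+D(x)),\qquad f(x)\leq1-\delta D(x)+O(h).
\end{equation}
Also $f(x_0)=1+O(h)$ and $D(x_0)\leq2h$. Fix $c=c(n,\delta)>0$ such that $ch|\langle t,g(x)\rangle|\leq\frac\delta4(h+D(x))$ for $t\in[-1,1]^{n-1}$. Lemma~\ref{lem:heat} applies to $f$ and the coordinates of $chg$, with $O(h)$ in place of $h$. It gives $x_1$ within $\delta$ of $x_0$, a functional $f'$, and $g':X\to H$ with $\|g'-g\|=O(1)$, such that for $x\in B_X$
\begin{gather}
|f'(x)-f(x)|\leq\tfrac\delta4D(x)+O(h),\label{eq:f1}\\
sch\,g_i'(x-x_1)\leq\Delta(x)+O(hs^2)+\tau\qquad(|s|\leq\tfrac18),\label{eq:f2}
\end{gather}
where $\Delta(x)=f'(x_1-x)$. In particular $\Delta\geq-\tau$, so $f'(x_1)\geq f'(x_0)-\tau\geq1-O(h)$. With \eqref{eq:g} and \eqref{eq:f1}, this yields
$$
f'(x_1)=1+O(h),\qquad D(x_1)=O(h),\qquad|g'(x_1)|=O(1).
$$
Define $w:X\to H$, $a\in X^*$ and $S:X\to Y$ by
$$
w=g'-\frac{f'\otimes g'(x_1)}{f'(x_1)},\qquad a=\frac{f'-(1-\delta)m\,z^*w}{\|z_1\|},\qquad S=a\otimes z_1+(1-\delta)mw .
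$$
Then $z^*S=f'$ and $\|w-g\|=O(1)$.

\emph{Step 4: its norm.} By symmetry, it suffices to consider $x\in B_X$ with $D=D(x)\leq1$. Since $m\,z^*w(x)=O(\sqrt\eps(h+D))$, we have $|a(x)-f(x)|\leq\frac\delta2D+O(h)$. Now
$$
Sx-(1-\delta)ATx=\alpha z+me,
$$
where $\alpha=a(x)-(1-\delta)f_0(x)$ and $e=a(x)w_0+(1-\delta)(w-g)(x)$. Here $|\alpha|\leq\delta(1-D/2)+O(h)$ and $|e|=O(\eps^{-1/2})\leq\delta/(2\eps)$. With $\bar\alpha=\max\{|\alpha|,\delta/2\}$, convexity gives $\|\alpha z+me\|\leq\max_\pm\|\bar\alpha z\pm me\|\leq\bar\alpha(1+h)$. Hence
$$
\|Sx-(1-\delta)ATx\|\leq\delta(1-D/2)+O(h).
$$
It follows that $\|S-T\|\leq2\delta+O(\eps)$, and that $\|Sx\|\leq f'(x_1)$ whenever $D\geq Lh$, for a suitable $L=L(n,\delta)$.

Suppose that $D<Lh$. Then $|w(x)|$ and $|g'(x-x_1)|$ are $O(1)$, and $a(x)=1+O(\eps)$ by \eqref{eq:cone}. In \eqref{eq:f2}, take for $s$ a small fixed multiple of $g_i'(x-x_1)$. This gives $h|g'(x-x_1)|^2=O(\Delta(x)+\tau)$. Since
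$$
w(x)=g'(x-x_1)+\frac{\Delta(x)}{f'(x_1)}\,g'(x_1)\qquad\text{and}\qquad|\Delta(x)|\leq\Delta(x)+2\tau,
$$
we get $h|w(x)|^2=O(\Delta(x)+2\tau)$. By \eqref{eq:par},
$$
\|Sx\|\leq f'(x)+O(\eps)(\Delta(x)+2\tau)\leq f'(x_1)+2\tau .
$$
So $f'(x_1)\leq\|Sx_1\|\leq\|S\|\leq f'(x_1)+2\tau$, and $S/\|S\|$ is the required operator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:suff}]
By the last two results and the compactness of $S_Y$, for each $\delta$ there is $\eta(\delta)>0$ such that the conclusion of Proposition~\ref{prop:flat} holds, for every $\tau$, whenever $\|Tx_0\|>1-\eta(\delta)$. Apply this repeatedly with $\delta_j=2^{-j}\delta$ $(j\geq0)$, choosing $4\tau_j<\min\{\eta(\delta_{j+1}),2^{-j}\}$. The operators and the points converge to a contraction $S$ and to $x\in B_X$ with $\|Sx\|=1$, $\|S-T\|\leq6\delta$ and $\|x-x_0\|\leq2\delta$.
\end{proof}

The norms on $\R^n$, with uniform convergence on bounded sets, form a Baire space.

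\begin{theorem}\label{th:generic}
The norms on $\R^n$ which give a universal BPB range space form a residual set. In particular, there are smooth and strictly convex universal BPB range spaces in every finite dimension.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since smooth and strictly convex norms are residual \cite{Klee}. Let $\mathcal G_\eps$ be the set of norms all of whose unit vectors are $\eps$-flattenable, where $\eps<1/4$.

We begin with a stability remark. If $y$ is $\eps$-flattenable, then for every nearby norm, every unit vector near $y$ is $4\eps$-flattenable. Indeed, renormalize $A$ and $y^*$, and replace $h$ by $2h$. The new value of $m$ is at most $\frac76m_y(3h)\leq\frac72m_y(h)$, and the other quantities change as little as we wish. By compactness, $\mathcal G_\eps$ lies in the interior of $\mathcal G_{4\eps}$. In view of Theorem~\ref{th:suff}, it suffices to show that each $\mathcal G_\eps$ is dense.

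Start with a polyhedral norm and a vertex $p$, normed by $\theta$. Let $z$ be in the relative interior of a facet containing $p$. The contractions $(1-\gamma)I+\gamma\,\theta\otimes z$ send $p$ into that relative interior, so $p$ is flattenable. Hence, for all norms in some neighborhood $\mathcal U$, the unit vectors in a fixed neighborhood of $\pm p$ are $\eps$-flattenable. Choose $Q\in\mathcal U$, as close to the polyhedral norm as we wish, whose sphere $S_Q$ is $C^\infty$ and positively curved. Let $Jy$ denote the functional norming $y\in S_Q$.

There are $\rho,\kappa>0$ such that, for $y,z\in S_Q$ with $Q(y-z)\leq\rho$, some operator $A_{y,z}$ within $\eps/2$ of $I$ satisfies
\begin{equation}\label{eq:move}
A_{y,z}y=z,\qquad Q(A_{y,z}v)\leq1-\kappa\dist(v,\R y)^2\qquad(v\in S_Q).
\end{equation}
(This is a strict form of the micro-semitransitivity of \cite{CDKKLM}.) To see it, let $A_0=Jy\otimes z+(I-Jz\otimes z)(I-Jy\otimes y)$. Then $A_0y=z$, $(Jz)A_0=Jy$, and $A_0\to I$ as $\rho\to0$. So $Q\circ A_0-Q$ vanishes to first order along $\R y\setminus\{0\}$, and it is $o(1)\dist(v,\R y)^2$ for $\frac12\leq Q(v)\leq1$. On the other hand, $A_1=(1-\frac\eps8)I+\frac\eps8Jy\otimes y$ satisfies $Q(A_1v)\leq1-\frac\eps8(1-|Jy(v)|)$ on $S_Q$. By positive curvature, $A_{y,z}=A_0A_1$ works for small $\rho$.

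Choose pairwise non-proportional $z_1,\dots,z_N\in S_Q$, with $z_N=p/Q(p)$, such that the $\pm z_i$ form a $\rho/5$-net. As $S_Q$ is connected, we can order them so that each $z_i$ with $i<N$ is within $\rho/2$ of some $\pm z_j$ with $j>i$. Take $0<d_1<\dots<d_N$, with $d_N$ and all the ratios $d_i/d_{i+1}$ very small, and put
$$
\|v\|=\max\bigl\{Q(v),\ \max_i\,(1+d_i)|Jz_i(v)|\bigr\}.
$$
This norm is close to $Q$. We claim that it belongs to $\mathcal G_\eps$.

Let $\|y\|=1$, let $\hat y=y/Q(y)$, and let $\pm z_i$ be a net point nearest to $\hat y$. If $i=N$, then $y$ is near $\pm p$ (for small $\rho$), so it is $\eps$-flattenable. Otherwise choose $z=\pm z_j$, with $j>i$, within $\rho$ of $\hat y$. Put
$$
h=d_i,\qquad A=(1+d_j)^{-1}A_{\hat y,z},\qquad y^*=(1+d_j)Jz .
$$
For $k\neq j$, \eqref{eq:move} shows that $|Jz_k(A_{\hat y,z}v)|$ is bounded away from $1$ on $S_Q$, uniformly in $y$. So $A$ is a contraction for the new norm when $d_N$ is small, and $\|A-I\|\leq\eps$. Likewise, only the $i$-th functional can contribute to $\|y\|$, so $y^*(Ay)=Q(y)\geq1-h$. Positive curvature now gives $m_y(h)\leq C\sqrt{d_i}$. Smoothness gives $\|Ay+u\|\leq1$ for $u\in\ker y^*$ with $\|u\|\leq\sqrt{d_j}/C$. Here $C$ depends only on $Q$. As $d_i/d_j$ is very small, $y$ is $\eps$-flattenable.
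\end{proof}

\section{Results on two-dimensional range spaces}\label{sec:plane}

In a plane, the facets are the maximal segments of the sphere. So the following result completes the proof of the Main Theorem.

\begin{theorem}\label{th:nec}
Let $Y$ be a two-dimensional universal BPB range space. Every $y\in S_Y$ which lies on no nontrivial segment of $S_Y$ is flattenable.
\end{theorem}

Fix such a point $y$, and suppose that it is not $\eps$-flattenable. Let $\theta$ norm $y$, let $e$ be a unit vector in $\ker\theta$, and write $v=\theta(v)y+\xi(v)e$, so that $\|\xi\|\leq2$. Put $m=m_y$ and $C_0=8/\eps^2$. A contraction $A$ is \emph{admissible} if $\|A-I\|\leq\eps/2$. We first record what the failure of flattening says about the ball.

\begin{lemma}\label{lem:growth}
\begin{enumerate}
\item[(a)] If $A$ is admissible, $w\in B_Y$, $\psi\in S_{Y^*}$ and $\psi(Ay),\psi(w)\geq1-h$, then $\|w-Ay\|\leq C_0m(h)$.
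\item[(b)] $h/m(h)\to0$ as $h\to0$.
\item[(c)] For every $K\geq1$ there are $\Lambda(K)$ and $h_K>0$ such that, if $A$ is admissible, $y^*\in S_{Y^*}$, $0<h\leq h_K$ and $y^*(Ay)\geq1-h$, then
$$
\|w-Ay\|\leq m(h)\Bigl(\Lambda(K)+\frac{1-y^*(w)}{Kh}\Bigr)\qquad(w\in B_Y).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $h<1$. The contraction $A'=(1-\frac\eps4)A+\frac\eps4\theta\otimes w$ is within $\eps$ of $I$, and $\psi(A'y)\geq1-h$. With $u_0=\frac\eps4(w-Ay)$, we have $A'y\pm u_0\in B_Y$. Some $u\in\ker\psi$ is within $h$ of $u_0$, so $\|A'y\pm u\|\leq1+h$. If (a) failed, then $\|u\|\geq m(h)/\eps$. Since $\ker\psi$ is a line, $y$ would be $\eps$-flattenable.

(b) For small $s>0$, let $\psi$ norm $y+se/2$, and let $w=(y+se)/\|y+se\|$. The norm has a one-sided derivative, so $\psi(y),\psi(w)\geq1-o(s)$, while $\|w-y\|\geq s/4$. If $y$ had two norming functionals, then $m(h)=O(h)$, contrary to (a) with $A=I$. So $y$ is a smooth point. Hence $\|y\pm se\|=1+o(s)$, which gives (b).

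(c) Put $z=Ay$, $r=m(h)$ and $L=\|w-z\|$. By (b), we may assume that $(K+1)h/r\leq1/4$. It suffices to bound $L/r$ when $1-y^*(w)<KhL/r$. Let $u=(w-z)/L$ and
$$
G(s)=\frac{1-\|z+su\|}s\qquad(r\leq s\leq L).
$$
Using $y^*$, we see that $0\leq G\leq(K+1)h/r$.

Let $2C_0r\leq s\leq L/2$, and put $\Delta=\|z\|+\|z+2su\|-2\|z+su\|$. Then $\Delta\leq2s(G(s)-G(2s))$. Let $\psi$ norm $z+su$, and let $w'=(z+2su)/\|z+2su\|$. Since $G\leq1/4$, we have
$$
\|w'-z\|\geq s,\qquad\psi(w')\geq1-2\Delta,\qquad\psi(z)\geq1-h-\Delta .
$$
By (a) and \eqref{eq:m}, $s\leq C_0r(1+2\Delta/h)$. Therefore $G(s)-G(2s)\geq h/(8C_0r)$. This can happen for at most $8C_0(K+1)$ consecutive values $s=2^jC_0r$, $j\geq1$. So $L/r\leq2^{8C_0(K+1)+2}C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
For $0\leq t\leq1$ and $0\leq\ell\leq2$, define
\begin{align*}
\omega(t)&=\min\{s\geq0:\ (1-s)y\pm te\in B_Y\},\\
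d(\ell)&=\min\{1-\theta(p):\ p,\,p+\ell e\in B_Y\}.
\end{align*}
Both functions are convex and increasing, with $\omega(t)\leq t$ and $d(\ell)\leq\ell/2$. They vanish only at $0$, because $y$ lies on no segment. The length of the section $B_Y\cap\{\theta=1-D\}$ is a concave function of $D$ vanishing at $0$. For $\ell<2$, the section with $D=d(\ell)$ is a segment $[p^-(\ell),p^+(\ell)]$ with $p^+(\ell)-p^-(\ell)=\ell e$. It contains $(1-d(\ell))y$.

We choose parameters in the following order, each in terms of $\eps$, $y$ and the previous ones: $\gamma$ small, $M\geq1/\gamma$ large, $c$ small, $M'$ large, $t_1$ small, $\delta$ small, $N$ large.

\emph{Step 1: the test space.} In $E=\R^3$, with $c'=c/(2M')$, let
$$
Q_0=\{(c,c,c')\},\quad Q_1=\{(-1,0,0)\},\quad Q_2=\{(0,-1,0)\},
$$
and $Q_3=[-M',M']^2\times\{-1\}$. For the point $(a_1,a_2,-1)\in Q_3$, the only linear relations are the multiples of $(1,c+c'a_1,c+c'a_2,c')$. So these sets are as required in Lemma~\ref{lem:test}, and all balancing weights satisfy $c_0\geq1-4c$ and $c_1+c_2\leq3c$.

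For $t\in J=\{t_1(1+\gamma)^{-j}:0\leq j\leq N\}$, let $V_t=(1-\omega(t))y+[-t,t]e$ and
\begin{gather*}
U_{t,0}=(1-\gamma)B_Y+\gamma V_t,\qquad U_{t,3}=\{y\},\\
U_{t,1}=\{p^-(Mt)\},\qquad U_{t,2}=\{p^+(Mt)\}.
\end{gather*}
The smallest index supplies a point $y_0$ as close to $y$ as needed. Lemma~\ref{lem:test} gives $A$, $R$, $y^*$, an index $t$ and weights $c_l$. Put
$$
\varphi=y^*A,\qquad\beta=|\varphi(e)|,\qquad\ell=Mt,\qquad p^\pm=p^\pm(\ell).
$$
Then $\frac12\leq\varphi(y)\leq2$. Let $b^-$ and $b^+$ be the images under $R$ of the first two unit vectors. By part (b) of that lemma, the face $\Psi=B_Y\cap\{y^*=1\}$ contains the points
$$
z^\pm=Ap^\pm-b^\pm .
$$
It also contains a vertex of a parallelogram in $B_Y$ with sides $2M'b^-$ and $2M'b^+$. For small $\delta$, both $y$ and $p^+$ are very close to $\Psi$. Since $\|y+p^+(Mt_1)\|<2$, we have $t\neq t_1$. Thus $t'=(1+\gamma)t\in J$.

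\emph{Step 2: the scale of the contact.} Put $h=\omega(t')+c\,d(Mt')$, so that $0<h\leq2t'$. By Lemma~\ref{lem:test}(c), $s=t$ maximizes over $J$ the function
$$
c_0\gamma\bigl(\beta s-\varphi(y)\omega(s)\bigr)+c_1\varphi\bigl(p^-(Ms)-y\bigr)+c_2\varphi\bigl(p^+(Ms)-y\bigr).
$$
The numbers $\varphi(p^\pm(Ms)-y)$ are within $\beta Ms$ of $-\varphi(y)d(Ms)$. Comparing $t$ with $t'$, we get $c_0\gamma^2\beta t\leq6h+9cM\beta t$. For small $c$, this gives
\begin{equation}\label{eq:beta}
\beta t\leq24h/\gamma^2 .
\end{equation}
There are two cases:
$$
\text{(I)}\ \ \omega(t')\geq h/2,\qquad\qquad\text{(II)}\ \ d(Mt')>h/(2c).
$$
Put $r=t$ in case (I), and $r=Mt$ in case (II). We claim that $m(h)\leq20r$. If $\|y\pm u\|\leq1+h$, then $|\theta(u)|\leq h$, so $\|y\pm\xi(u)e\|\leq1+2h$. Hence $s=|\xi(u)|/(1+2h)$ satisfies $\omega(s)\leq2h$ and $d(2s)\leq2h$. This gives $s\leq4t'$ in case (I), by convexity, and $2s\leq Mt'$ in case (II). The claim follows.

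For $v\in B_Y$, we have $\varphi(v-y)\leq2\beta\|v-y\|-\frac12(1-\theta(v))$. Apply Lemma~\ref{lem:growth}(c) to $I$ and $\theta$, with $K=1920\,r/(\gamma^2t)$. By \eqref{eq:beta}, $K\geq4\beta m(h)/h$, and we obtain
\begin{equation}\label{eq:C1}
\|\varphi\|-\varphi(y)\leq C_1h .
\end{equation}
Apart from $\eps$, the constant $C_1\geq1$ depends only on $\gamma$ in case (I), and only on $\gamma$ and $M$ in case (II). Here and below, the smallness required in Lemma~\ref{lem:growth}(c) is ensured by the choice of $t_1$.

Let $k_0$ maximize $\varphi$ on $V_t$. Put $\mu=c_0(1-\gamma)\geq1-2\gamma$, and define the convex combination $k$ by
$$
(1-\mu)k=c_0\gamma k_0+c_1p^-+c_2p^++c_3y .
$$
By Lemma~\ref{lem:test}(c), $A(\mu B_Y+(1-\mu)k)\subset B_Y$ and $\mu\|\varphi\|+(1-\mu)\varphi(k)=1$. Since $B_Y$ is symmetric,
$$
A_1=\mu A+(1-\mu)\,\theta\otimes Ak
$$
is a contraction. It is admissible, and $1-y^*(A_1y)=\mu(\|\varphi\|-\varphi(y))\leq C_1h$. Now Lemma~\ref{lem:growth}(c) and \eqref{eq:m} give
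\begin{equation}\label{eq:growth}
\|w-A_1y\|\leq20r\Bigl(C_1\Lambda(K)+\frac{1-y^*(w)}{Kh}\Bigr)\qquad(w\in B_Y).
\end{equation}

\emph{Step 3: the translations are small.} By \eqref{eq:beta} and the definition of $h$, the numbers $|\varphi(p^\pm-y)|$ and $|\varphi(k-y)|$ are bounded by a multiple of $h$. By \eqref{eq:C1}, so is $|1-\varphi(y)|$. Hence
$$
|y^*(b^\pm)|=|\varphi(p^\pm)-1|\leq C_2h,
$$
where $C_2$ depends on $\gamma$, $M$ and $c$, but not on $M'$. Apply \eqref{eq:growth} to the vertex of the parallelogram in $\Psi$ and to the two adjacent vertices. We get
$$
\|b^\pm\|\leq20Mt\Bigl(\frac{C_1\Lambda(K)}{M'}+\frac{2C_2}K\Bigr).
$$
Choosing first $K$ and then $M'$ large, we have $\|b^\pm\|\leq t$. Consequently $\|z^+-z^-\|\geq(M/2-2)t$.

In case (I), \eqref{eq:growth} with $K=1$ gives $\|z^+-z^-\|\leq40C_1\Lambda(1)t$, with $C_1$ independent of $M$. This is impossible for large $M$. So case (II) holds.

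\emph{Step 4: moving $y$ into the segment $[z^-,z^+]$.} Implied constants are now absolute, and we may assume that $\ell\leq\gamma$. We have $\|b^\pm\|\leq\gamma\ell$ and $(A-A_1)p^\pm=(1-\mu)A(p^\pm-\theta(p^\pm)k)$. Therefore
$$
z^\pm=A_1p^\pm+O(\gamma\ell).
$$
Let $z=\frac12(z^-+z^+)$. Then $z=y+O(\gamma)$ and $(z^+-z^-)/\ell=e+O(\gamma)$. So the functional $\chi$ with $\chi(z^\pm)=\pm1$ has norm $O(1/\ell)$. If $|\chi(w)|\leq y^*(w)$, then $w$ lies in the cone over $[z^-,z^+]$, and $\|w\|=y^*(w)$.

Put $\psi=\theta-y^*A_1$ and $d'=d((1+\gamma)\ell)\leq\ell$. We have $|\psi(y)|\leq C_1h$, $|\psi(e)|\leq\beta$ and $h<2cd'$. By \eqref{eq:beta}, for small $c$,
\begin{equation}\label{eq:psi}
|\psi(y)|\leq\gamma d'/3,\qquad|\psi(e)|\leq\gamma d'/(3\ell).
\end{equation}
Define
$$
\alpha=\sqrt\gamma\,\theta+(1-\sqrt\gamma)\psi,\qquad A_2=(1-\sqrt\gamma)A_1+\alpha\otimes z .
$$
Then $y^*A_2=\theta$, $\chi A_2=(1-\sqrt\gamma)\chi A_1$ and $\|A_2-I\|=O(\sqrt\gamma)\leq\eps$. We check that $A_2$ is a contraction. Let $v\in B_Y$ with $\theta(v)=1-D\geq0$.

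If $D\geq d'$, the concavity of the length of the sections gives $|\xi(v)|\leq2\ell D/d'$. By \eqref{eq:psi}, $|\alpha(v)|\leq\sqrt\gamma(1-D)+\gamma D\leq\sqrt\gamma$. So $\|A_2v\|\leq1$.

If $D<d'$, then $v$ is a positive multiple of a point $p$ of the section $B_Y\cap\{\theta=1-d'\}$. This section has length $(1+\gamma)\ell$ and contains $\frac{1-d'}{1-d(\ell)}[p^-,p^+]$. By convexity, $d'-d(\ell)\leq\gamma\ell$. Hence $p$ is within $O(\gamma\ell)$ of $[p^-,p^+]$, and
$$
|\chi(A_2p)|\leq(1-\sqrt\gamma)(1+O(\gamma))<1-\gamma\leq\theta(p)=y^*(A_2p).
$$
So $\|A_2v\|=\theta(v)\leq1$.

The last strict inequality, for $v=y$, shows that $A_2y$ is an interior point of the segment $[z^-,z^+]\subset S_Y$. As $y$ is an extreme point, $m(h')\to0$ when $h'\to0$. Thus $A_2$, $y^*$ and any small enough $h'$ show that $y$ is $\eps$-flattenable, a contradiction.
\end{proof}

We finish with the announced two-dimensional form of \cite[Theorem~4.2]{ACKLM}.

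\begin{corollary}\label{cor:B}
There is a two-dimensional space with Lindenstrauss property B which is not a universal BPB range space.
\end{corollary}

\begin{proof}
Let $B_Y$ be the closed absolutely convex hull of $(0,1)$ and the points $(1+k^{-4})^{-1/4}(1,\pm1/k)$, $k\in\N$. All of them lie on the sphere of $\ell_4^2$. With $y=(1,0)$, the only points of $S_Y$ on no segment are $\pm y$. Moreover, $\|(a,b)\|=a+(1+o(1))b^4/4$ as $(a,b)\to y$. So, as $z=(a,t)\to y$ and $u=(u_1,s)\to0$,
\begin{equation}\label{eq:four}
\|z+u\|+\|z-u\|-2\|z\|=3t^2s^2+\tfrac12s^4+o(t^4+s^4).
\end{equation}

Suppose that $y$ is flattenable. Let $\eps\to0$ in Definition~\ref{def:flat}, and put $z=Ay=(a,t)$. Then $h\to0$, $m_y(h)\geq h^{1/4}$, and $y^*$ tends to the first coordinate functional $e_1^*$. For $u\in\ker y^*$ with $\|u\|=2h^{1/4}$, the left side of \eqref{eq:four} is at most $4h$. The right side is at least $8h+o(t^4+h)$. This forces $h=o(t^4)$.

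Now take $u=A(0,t)$, so that $s=(1+o(1))t$. As $A$ is a contraction, the left side of \eqref{eq:four} is at most $2\|(1,t)\|-2+2h=(\frac12+o(1))t^4$. The right side is $(\frac72+o(1))t^4$, a contradiction. By Theorem~\ref{th:nec}, $Y$ is not a universal BPB range space.

For property B, let $T:X\to Y$ have norm one, and let $K=\overline{T(B_X)}$. If $K$ meets $S_Y\setminus\{\pm y\}$, Lemma~\ref{lem:facet} approximates $T$ by norm-attaining operators. In general, choose $\theta$ close to $e_1^*$ which attains its maximum on $K$ at a single point $k$. This is possible because the support function of $K$ is differentiable almost everywhere. Choose $A$ close to $I$ with $e_1^*A=\theta$ and $Ak\notin\R y$. If $Ak'=\|AT\|y$ for some $k'\in K$, then $\theta(k')=\|AT\|\geq\theta(k)$. So $k'=k$, which is impossible. Hence the first case applies to $AT/\|AT\|$, and this operator is as close to $T$ as we wish.
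\end{proof}

\end{document}
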